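\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\calclayout
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sw}{\mathscr S}
\newcommand{\NN}{\mathcal N}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The critical order of multilinear FIOs]{The critical order of multilinear Fourier integral operators in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical order of the amplitude for the multilinear Fourier integral operators of Rodr\'iguez-L\'opez, Rule and Staubach, for all exponents in $(0,\infty]$. Under H\"older's relation we obtain a necessary and sufficient condition for global boundedness, which includes the quasi-Banach target spaces and every endpoint.
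\end{abstract}

\maketitle

\section{Introduction}

The operators studied in this paper describe the interaction of free waves. Let $v_j=e^{it\sqrt{-\Delta}}f_j$, and let $u$ solve $i\partial_tu+\sqrt{-\Delta}\,u=v_1\cdots v_N$ with zero initial data. By Duhamel's formula, $u$ is a time integral of multilinear Fourier integral operators (FIOs) of the form
\[
T^\Phi_\sigma(f_1,\dots,f_N)(x)=\int_{\R^{nN}}\sigma(x,\Xi)\,e^{ix\cdot\xi_0+i\Phi(\Xi)}\prod_{j=1}^N\widehat f_j(\xi_j)\,\frac{\mathrm d\Xi}{(2\pi)^{nN}},\qquad \Phi(\Xi)=\sum_{j=0}^N\varphi_j(\xi_j),
\]
where $\Xi=(\xi_1,\dots,\xi_N)$ and $\xi_0=\xi_1+\dots+\xi_N$. We ask exactly how much decay $\sigma$ needs for these operators to be bounded. Throughout, $n,N\ge2$.

\begin{defn}
An \emph{amplitude} $\sigma\in S^m(n,N)$ is a smooth function with $|\partial_\Xi^\alpha\partial_x^{\alpha'}\sigma|\le C_{\alpha,\alpha'}\langle\Xi\rangle^{m-|\alpha|}$ for all $\alpha,\alpha'$. A \emph{phase} $\varphi_j$ is a real function which is smooth on $\R^n\setminus\{0\}$ and positively homogeneous of degree one.
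\end{defn}

Let $X^p$ be the local Hardy space $h^p$ for $0<p\le1$, $L^p$ for $1<p<\infty$, and $\bmo$ for $p=\infty$. We call $T^\Phi_\sigma$ \emph{bounded} if $\|T^\Phi_\sigma(f_1,\dots,f_N)\|_{X^{p_0}}\le C\prod_j\|f_j\|_{X^{p_j}}$ for all Schwartz functions $f_j$. For $1\le j\le N$ put
\[
a_j=\Big(\frac1{p_j}-\frac12\Big)_+,\quad b_j=\Big(\frac12-\frac1{p_j}\Big)_+,\qquad a_0=\Big(\frac12-\frac1{p_0}\Big)_+,\quad b_0=\Big(\frac1{p_0}-\frac12\Big)_+,
\]
and let $a_*=\min_{1\le j\le N}a_j$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $p_j\in(0,\infty]$ satisfy $1/p_0=\sum_{j=1}^N1/p_j$. Then $T^\Phi_\sigma$ is bounded for all phases and all $\sigma\in S^m(n,N)$ if and only if $p_0>n/(n+1)$ and
\begin{equation}\label{eq:main}
m\le-\frac{(n-1)(N-1)}2-n\sum_{j=0}^Na_j+a_*.
\end{equation}
\end{thm}

The critical order can be found without any relation between the exponents. Define
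\[
\beta=\min\Big\{\min\Big(b_0,\frac n2\Big)+\sum_{j=1}^Nb_j,\ \frac{N-1}2+a_*\Big\},\qquad m_c=-\frac{n(N-1)}2-n\sum_{j=0}^Na_j+\beta,
\]
and consider the condition
\begin{equation}\label{eq:global}
p_0>\frac n{n+1}\quad\text{and}\quad\frac1{p_0}\le\sum_{j=1}^N\frac1{p_j}.
\end{equation}

\begin{thm}\label{thm:all}
Let $p_0,\dots,p_N\in(0,\infty]$ be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m<m_c$, then $T^\Phi_\sigma$ is bounded for all phases and all $\sigma\in S^m(n,N)$ with compact $x$-support. This is false if $m>m_c$.
\item If \eqref{eq:global} holds, then the support condition can be dropped. If \eqref{eq:global} fails, there is an unbounded operator with an amplitude of order $-\infty$.
\item If \eqref{eq:global} holds, then global boundedness also holds for $m=m_c$, except possibly when $N=2$ and $1<1/p_0<1+2a_*$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is a special case. Indeed, H\"older's relation says that $\sum_{j\ge0}b_j=(N-1)/2+\sum_{j\ge0}a_j$, and $p_0>n/(n+1)$ gives $b_0<1\le n/2$. Thus $\beta=(N-1)/2+a_*$, and the exception in (iii) cannot occur. We do not decide the single value $m=m_c$ for the non-H\"older exponents excepted in (iii), nor in (i) when \eqref{eq:global} fails.

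Let us compare these results with earlier work. Building on their local bilinear theorem \cite{RRS14}, Rodr\'iguez-L\'opez, Rule and Staubach \cite{RRS} proved boundedness for H\"older exponents with $p_0\ge1$ and
\[
m\le-(n-1)\sum_{j=0}^N\Big|\frac1{p_j}-\frac12\Big|=-\frac{(n-1)(N-1)}2-2(n-1)\sum_{j=0}^Na_j.
\]
Together with Bergfeldt \cite{BRRS}, they extended this to $p_0>n/(n+1)$. Condition \eqref{eq:main} gains $(n-2)\sum_ja_j+a_*$ derivatives over these results. The term $a_*$ appears only for quasi-Banach targets, and it gives an improvement even in the plane. For example, the order for $L^p(\R^2)\times L^p(\R^2)\to h^{p/2}(\R^2)$, $4/3<p<2$, rises from $3/2-4/p$ to the optimal $1-3/p$.

For $N=2$ and $\varphi_0=0$, Kato, Miyachi and Tomita \cite{KMT1,KMT2} discovered that the losses of the linear operators need not add up. For $N=2$ and $\varphi_0=\varphi_1=\varphi_2=|\xi|$, Kato, Miyachi, Shida and Tomita \cite{KMST} obtained the order $-(n+1)/2$ for $L^\infty\times L^\infty\to\bmo$ and $h^1\times L^\infty\to L^1$. Our theorems are sharp for the class of all phases considered in \cite{RRS}, where the order at these exponents is $-n+1/2$. Particular phases may thus do better.

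When $\beta\le(N-1)/2$, the proof uses the estimates of Seeger, Sogge and Stein \cite{SSS} together with $L^2$ bounds and finite speed of propagation, in the spirit of \cite{KMT1}. The gain $a_*$ has a different source. Waves issued from $N$ points interact to produce a wave which is again concentrated near a hypersurface. This is a quantitative form of Sard's theorem, and we prove it by piecewise polynomial approximation, following Yomdin \cite{Y}. The use of o-minimality to control the resulting integrals is inspired by \cite{BGZZ}. This argument loses $\eps$ derivatives. To remove the loss, we show that a wave issued from few points can only be large along curves, and then estimate the other wave along these curves.

Section \ref{sec:prelim} collects the tools, and Section \ref{sec:linear} contains the linear estimates. The negative statements are proved in Section \ref{sec:counter}. Section \ref{sec:decomp} reduces the positive statements to dyadic estimates, which are established in Sections \ref{sec:large}--\ref{sec:end}.

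\section{Definitions and Preliminaries}\label{sec:prelim}

We write $A\ls B$ for $A\le CB$, with $C$ independent of the frequency parameters and of the functions being estimated. The letter $M$ denotes a fixed number which may be taken as large as we please. The \emph{spectrum} of $f$ is $\supp\widehat f$. Let $1=\sum_{k\ge0}\psi_k$ be a Littlewood--Paley partition of unity, with $\psi_0$ supported in $|\xi|\le2$ and $\psi_k$ in $2^{k-1}\le|\xi|\le2^{k+1}$, and put $\Delta_k=\psi_k(D)$. Fix $\chi\in C_c^\infty((-1,1)^n)$ whose translates $\chi_v=\chi(\cdot-v)$, $v\in\Z^n$, sum to one.

The following facts can be found in \cite{T1,T2,RS}. Multiplication by a function with bounded derivatives of all orders is bounded on $X^p$. If $f$ has spectrum in $|\xi|\approx\lambda$ with $\lambda\ge1$, or in $|\xi|\ls1$, then $\|f\|_{X^p}\approx\|f\|_p$. One has the localisation principle
\begin{equation}\label{eq:loc}
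\|f\|_{X^p}\approx\big\|[f]_p\big\|_{\ell^p},\qquad\text{where }[f]_p(v):=\|\chi_vf\|_{X^p}.
\end{equation}
The Besov spaces satisfy $B^0_{p,\min(p,2)}\subset X^p\subset B^0_{p,\max(p,2)}$, and multiplication by $\chi$ maps $B^0_{p,q}$ to $B^0_{r,q}$ when $r\le p$. The Jawerth--Franke embeddings state that
\begin{equation}\label{eq:JF}
X^p\subset B_{r,p}^{n/r-n/p}\quad(p<r),\qquad B_{r,p}^{n/r-n/p}\subset X^p\quad(r<p\le\infty).
\end{equation}
If $p<1$ and $K,g$ have spectra in $|\xi|\ls\lambda$, then
\begin{equation}\label{eq:conv}
\|K*g\|_p\ls\lambda^{n(1/p-1)}\|K\|_p\|g\|_p.
\end{equation}
Finally, if $p<\infty$ and $g_k$ has spectrum in $\supp\psi_k$, then
\begin{equation}\label{eq:sq}
\Big\|\chi\sum_kg_k\Big\|_{X^p}\ls\sup_{Q\text{ a unit cube}}\Big\|\sum_k|g_k|\Big\|_{L^p(Q)}.
\end{equation}
To see this, take $\zeta\in\Sw$ with small spectrum and no zeros on $\supp\chi$, and apply the square function estimate to $\sum_k\zeta g_k$.

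We also need some real geometry. A function is \emph{constructible} if it is a complex linear combination of products of globally subanalytic functions and logarithms of positive ones. Semialgebraic functions are constructible. We call a function \emph{tame} if it equals $F(\cdot,z)$ for some value of the parameter $z$, where the constructible function $F$ is independent of the frequencies and of the functions being estimated. The function $F$ may depend on fixed numbers such as $\eps$ and $M$. Likewise, \emph{semialgebraic} and \emph{definable} will always refer to members of a fixed family, the latter in the structure $\R_{\mathrm{an},\exp}$. We use two published results.

\begin{enumerate}[label=(T\arabic*)]
\item The integral of a constructible function in some of its variables agrees, wherever it converges absolutely, with a constructible function of the others \cite{CM1,CM2,CM3}. Hence products and absolutely convergent convolutions of tame functions are tame.
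\item Tame functions, and everything obtained from them by first-order formulae, are definable, and $\R_{\mathrm{an},\exp}$ is o-minimal \cite{DM}. Consequently \cite{D}, a definable set has $O(1)$ connected components, and points can be chosen definably from non-empty definable sets. For each $R$, a definable real function on $\R$ is $C^R$, with monotone derivatives of orders $0,\dots,R$, on each interval of the complement of a set of $O(1)$ points.
\end{enumerate}

\begin{lem}\label{lem:def}
Let $u$ be a definable function on $\R$ with $|u|\le1$, and let $R\ge1$ be an integer. Then the total variation $\Var u$ is $O(1)$, and there is a non-empty set $Z$ of $O(1)$ points such that $|u^{(l)}(t)|\ls\dist(t,Z)^{-l}$ for $l\le R$. If $\psi\in C_c^\infty(\R\setminus\{0\})$, then $|\psi(D/\nu)u(t)|\ls(\nu\dist(t,Z))^{-R}$ for $\nu>0$.
\end{lem}

\begin{proof}
We may take $u$ real. By (T2), choose $Z$ so that $u,\dots,u^{(R)}$ are monotone and of constant sign on each complementary interval. This bounds the variation. Put $d=\dist(t,Z)$. Then $|u^{(l)}|\ge|u^{(l)}(t)|$ on an interval of length $d$, and an $l$-th finite difference gives $d^l|u^{(l)}(t)|\ls1$. It follows that, for all $h$, $u(t+h)$ differs from its Taylor polynomial of degree $R-1$ by $O(|h/d|^R)$. The last claim follows because $\psi(D/\nu)$ annihilates polynomials.
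\end{proof}

\section{Estimates for linear FIOs}\label{sec:linear}

A \emph{block of frequency} $\mu\in\{1,2,4,\dots\}$ is an operator $W=e^{i\varphi(D)}\mathfrak a(D/\mu)$, where $\varphi$ is a phase and $\mathfrak a$ is supported in $|\xi|\le4$ and has uniformly bounded derivatives. If $\mu\ge2$ we require that $\mathfrak a=0$ for $|\xi|\le1/4$, and if $\mu=1$ we take $\varphi=0$. The kernel $K$ of $W$ and its derivatives are $O(\mu^{-M}|x|^{-M})$ outside a fixed ball. For $\mu\ge2$, the second dyadic decomposition (\cite{SSS}, \cite[Ch.~IX]{S}) reads
\begin{equation}\label{eq:SSS}
K=\sum_\theta K_\theta,\qquad\widehat K_\theta(\xi)=e^{i\nabla\varphi(\theta)\cdot\xi}\,h_\theta(L_\theta^{-1}\xi).
\end{equation}
Here $\theta$ runs through a net on the unit sphere with spacing $\approx\mu^{-1/2}$, and $L_\theta$ dilates by $\mu$ along $\theta$ and by $\mu^{1/2}$ on $\theta^\perp$. The $h_\theta$ are bounded in $C_c^\infty$, and $\theta\cdot\xi\approx\mu$ on the spectrum of $K_\theta$. In particular $\|K_\theta\|_1\ls1$.

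\begin{lem}\label{lem:kernel}
One can write $K=\sum_{l\ge0}K^{(l)}$ with $\|\widehat{K^{(l)}}\|_\infty\ls2^{-Ml}$ and $\|K^{(l)}\|_1\ls2^{-Ml}\mu^{(n-1)/2}$. Moreover, for $1/\mu\le\rho\le1$, the supports of $K^{(0)},\dots,K^{(l)}$ are covered by $O(\Lambda^n\rho^{1-n})$ cubes of side $\rho$, where $\Lambda=1+2^l(\mu\rho)^{-1/2}$.
\end{lem}

\begin{proof}
The case $\mu=1$ is clear. Otherwise take $\phi\in C_c^\infty$ with $\widehat\phi(\xi)=O(|\xi|^n)$ and $\widehat\phi\ne0$ for $1/4\le|\xi|\le4$. Apply \eqref{eq:SSS} with $\mathfrak a/\widehat\phi$ in place of $\mathfrak a$, and let $K^{(l)}$ be the convolution of $\mu^n\phi(\mu\,\cdot)$ with
\[
\sum_\theta\mu^{(n+1)/2}(\psi_l\check h_\theta)\big(L_\theta(x+\nabla\varphi(\theta))\big).
\]
The $L^1$ bound is immediate. The Fourier transform of the last sum is bounded by
\[
C2^{-Ml}\sum_\theta\langle L_\theta^{-1}\xi\rangle^{-n}\ls2^{-Ml}\big(1+(\mu/|\xi|)^{n-1}\big),
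\]
and the factor $\widehat\phi(\xi/\mu)$ removes the singularity.

If $|\theta-\theta'|\le\rho^{1/2}$, homogeneity gives $|\theta'\cdot(\nabla\varphi(\theta)-\nabla\varphi(\theta'))|\ls\rho$. Hence the $\theta$-th term is supported in the box
\[
|x+\nabla\varphi(\theta')|\ls\Lambda\rho^{1/2},\qquad|\theta'\cdot(x+\nabla\varphi(\theta'))|\ls\Lambda\rho.
\]
We need $O(\rho^{(1-n)/2})$ such boxes, and each meets $O(\Lambda^n\rho^{(1-n)/2})$ cubes.
\end{proof}

\begin{lem}\label{lem:linear}
Let $W$ be a block of frequency $\mu$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $1\le p\le\infty$, $\|Wg\|_p\ls\mu^{(n-1)|1/p-1/2|}\|g\|_p$. For $p<1$ this holds with the extra factor $(\lambda/\mu)^{n(1/p-1)}$, if $g$ has spectrum in $|\xi|\ls\lambda$ and $\lambda\ge\mu$.
\item If $Q$ runs through a grid of side $\rho\in[1/\mu,1]$ and $2\le r\le\infty$, then
\[
\big\|(\|Wg\|_{L^2(Q)})_Q\big\|_{\ell^r}\ls\rho^{1/2-1/r}\|g\|_r.
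\]
\item If $g$ is supported in cubes whose sides lie in $[1/\mu,1]$ and add up to $\rho$, then
\[
\|Wg\|_q\ls\rho^{1/q-1}\mu^{(n-1)/2}\|g\|_1\quad(q\le1),\qquad\|Wg\|_1\ls\rho^{1/2}\|g\|_2.
\]
\item If $g$ is supported in one cube of side $\rho\in[1/\mu,1]$, then outside a set of measure $O(\rho)$ the $L^1$ norm of $Wg$ is $O((\mu\rho)^{-M}\mu^{(n-1)/2}\|g\|_1)$.
\item If $\mu\ge2$, $|\tau|\approx1$ and $\mu^{-1/2}\le\vartheta\le1$, then
\[
\|Wg\|_1\ls\mu^{(n-1)/2}\big(\vartheta\|g\|_1+\mu^{-1}\log(2/\vartheta)\|\tau\cdot\nabla g\|_1\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:kernel} and H\"older's inequality, $\|K\|_p\ls\mu^{(n+1)/2-1/p}$ for $p\le1$. This gives (a), by \eqref{eq:conv} and interpolation with $L^2$. On $Q$, the function $K^{(l)}*g$ only depends on the values of $g$ on a set of measure $O(2^{nl}\rho)$. The multiplier bound therefore proves (b) for $r=\infty$, and we interpolate with $r=2$. In (c), $K^{(l)}*g$ is supported in a set of measure $O(2^{nl}\rho)$, and H\"older's inequality applies. For (d), remove the supports of $K^{(l)}*g$ with $4^l\le\mu\rho$.

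In (e), the terms of \eqref{eq:SSS} with $|\theta\cdot\tau|\le C\vartheta$ number $O(\vartheta\mu^{(n-1)/2})$. For the others, dividing $\widehat K_\theta$ by $\tau\cdot\xi/(\mu\,\theta\cdot\tau)$ keeps $h_\theta$ bounded in $C_c^\infty$. Thus $\|K_\theta*g\|_1\ls(\mu|\theta\cdot\tau|)^{-1}\|\tau\cdot\nabla g\|_1$, and we sum in $\theta$.
\end{proof}

\section{Counter-examples}\label{sec:counter}

\subsection{The necessity of $m\le m_c$}
We construct functions $F_j$ with spectra in $|\xi|\approx\lambda$ and put $f_j=e^{-i\varphi_j(D)}F_j$. Take
\[
\sigma(x,\Xi)=\zeta(x)\sum_{k\ge1}A^{km}\Theta(A^{-k}\Xi),
\]
where $\zeta\in C_c^\infty$ equals one on a large ball, $\Theta\in C_c^\infty(\R^{nN}\setminus\{0\})$ equals one on a large annulus, and $A$ is so large that the terms have disjoint supports. For $\lambda=A^k$ we have
\[
T^\Phi_\sigma(f_1,\dots,f_N)=\lambda^m\zeta\,e^{i\varphi_0(D)}(F_1\cdots F_N).
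\]
In the first and third examples the product has spectrum in $|\xi|\approx\lambda$, and it is $O(\lambda^{-M}|x|^{-M})$ with its derivatives outside a fixed ball. In these cases boundedness implies
\begin{equation}\label{eq:test}
\lambda^m\|e^{i\varphi_0(D)}(F_1\cdots F_N)\|_{p_0}\ls\prod_j\|f_j\|_{p_j}+\lambda^{-M}.
\end{equation}
We shall use the following consequence of H\"older's inequality: if $\|u\|_2\approx1$ and $\|u\|_\infty\ls H$, then
\begin{equation}\label{eq:holder}
\|u\|_p\ls H^{1-2/p}\quad(p\ge2),\qquad\|u\|_p\gtrsim H^{1-2/p}\quad(p\le2).
\end{equation}

\subsubsection*{Focusing at a point}
Let $F_j=\lambda^{n/2}g(\lambda x)$, where $0\ne g\in\Sw$ has spectrum near $e_n$. For $0\le j\le N$ take $\varphi_j=|\xi|$ if $b_j>0$, and $\varphi_j=0$ otherwise. Stationary phase gives $\|e^{\pm i|D|}F_j\|_\infty\ls\lambda^{1/2}$, so $\|f_j\|_{p_j}\ls\lambda^{b_j-na_j}$. The product is $\lambda^{n(N-1)/2}$ times a function of the same form. Hence \eqref{eq:test} and \eqref{eq:holder} give
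\begin{equation}\label{eq:nec1}
m\le-\frac{n(N-1)}2+\sum_{j=0}^N(b_j-na_j).
\end{equation}

\subsubsection*{Low frequency output}
Suppose that $b_0>n/2$, so that $a_0=0$. Repeat the construction with $\varphi_0=0$ and with $\widehat g\ge0$ radial and supported in an annulus. Then $\int g^N>0$. Pairing the output with $\zeta$ shows that its norm is at least $c\lambda^{m+nN/2-n}$. So \eqref{eq:nec1} holds with $n/2$ in place of $b_0$.

\subsubsection*{Focusing on a parabola}
It remains to treat the case $\sum_{j\ge0}b_j>(N-1)/2+a_*$. Take $0\ne g\in C_c^\infty(\R)$, and $0\ne h\in\Sw(\R^{n-1})$ with spectrum near the last basis vector. For $\kappa\in\R$ let
\[
G_\kappa(x)=\lambda^{(n-1)/2}e^{i\kappa\lambda x_1}g(x_1)\,h\big(\lambda x_2,\dots,\lambda x_{n-1},\lambda(x_n-x_1^2/2)\big).
\]
Then $\|G_\kappa\|_p\approx\lambda^{(n-1)(1/2-1/p)}$. Put $\phi(\xi)=\xi_1^2/(2\xi_n)$ and $t_0=(\kappa-\xi_1)/\xi_n$. Completing the square, we find $\widehat G_\kappa(\lambda\xi)=\lambda^{-n/2}e^{i\lambda\phi(\xi-\kappa e_1)}A_\lambda(\xi)$, where
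\[
A_\lambda(\xi)=\widehat h(\xi_2,\dots,\xi_n)\,\lambda^{1/2}\int e^{-i\lambda\xi_nt^2/2}g(t+t_0)\dd t.
\]
The $A_\lambda$ are bounded in $\Sw$, and are $O(\lambda^{-M})$ in $\Sw$ outside a compact subset of $\{\xi_n>0\}$. We cut them off smoothly outside that set, which only causes errors $O(\lambda^{-M})$. We also modify $\phi$ outside a cone containing the spectra, so that it becomes a phase. Then
\begin{equation}\label{eq:parabola}
\|e^{-i\phi(D)}G_0\|_p\approx\lambda^{n(1/2-1/p)},\qquad\|e^{\pm i|D|}G_\kappa\|_\infty\ls1\quad(\kappa\ne0).
\end{equation}
The first estimate is clear. For the second, the Hessian of $\pm|\xi|+\phi(\xi-\kappa e_1)$ equals
\[
\pm|\xi|^{-1}\big(I-|\xi|^{-2}\xi\otimes\xi\big)+\xi_n^{-1}v\otimes v,\qquad v=e_1+t_0e_n.
\]
Since $v\cdot\xi=\kappa$, its determinant has modulus $\kappa^2|\xi|^{-n-1}\xi_n^{-1}\ne0$, and stationary phase applies.

Take $F_j=G_{\kappa_j}$ and $\kappa_0=\kappa_1+\dots+\kappa_N$. The product is $\lambda^{(n-1)(N-1)/2}G_{\kappa_0}$, with $g^N,h^N$ in place of $g,h$. We can make $\kappa_j\ne0$ exactly on any prescribed set of at least two indices in $\{0,\dots,N\}$.

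If at least two of the $b_j$ are positive, then $a_*=0$, and we prescribe these indices. Otherwise only one $b_j$ is positive. It exceeds $1/2$, so it is $b_0$. We then prescribe $0$ and an index $i\ge1$ with $a_i=a_*$, and put $\varphi_i=0$. In both cases take $\varphi_j=|\xi|$ when $b_j>0$. When $\kappa_j=0$, take $\varphi_j=\phi$ if $j\ge1$ and $\varphi_j=-\phi$ if $j=0$. Now \eqref{eq:test}, \eqref{eq:holder} and \eqref{eq:parabola} give
\[
m+\frac{(n-1)(N-1)}2+na_0\le-n\sum_{j=1}^Na_j+a_*.
\]
The three examples together prove that $m\le m_c$.

\subsection{The necessity of \eqref{eq:global}}
Let $\sigma=\sigma(\Xi)\in C_c^\infty$ equal one near the origin, and let $\varphi_1=\dots=\varphi_N=0$. Take $0\le f\in\Sw\setminus\{0\}$ with small spectrum. For $\varphi_0=0$, the choice $f_j=f(\cdot/R)$ with $R\to\infty$ forces $1/p_0\le\sum_j1/p_j$.

For $\varphi_0=|\xi|$ and $f_j=f$, the output is a Schwartz function plus $i|D|H$, where $H=|D|^{-1}\sin(|D|)f^N\in\Sw$ and $\int H\ne0$. Its modulus is thus comparable to $|x|^{-n-1}$ at infinity, as in \cite[Section 4]{RRS}. This forces $p_0>n/(n+1)$.

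\section{Frequency decomposition of multilinear FIOs}\label{sec:decomp}

Choose smooth real functions $\widetilde\varphi_j$ which equal $\varphi_j$ for $|\xi|\ge1/2$. A \emph{model operator} $\widetilde T$ is a multilinear Fourier multiplier with symbol $\sigma(\Xi)\prod_{j=0}^Ns_j(\xi_j)e^{i\widetilde\varphi_j(\xi_j)}$, where $\sigma$ has order $m$ and each $s_j$ is a symbol of order zero on $\R^n$. Let $Y_j=X^{p_j}$ if $p_j\le2$. If $p_j>2$, let $Y_j=B^0_{r_j,p_j}$, with some $r_j\in[2,p_j]$ at our disposal.

\begin{lem}\label{lem:reduce}
To prove the positive statements of Theorem \ref{thm:all} for a given $m$, it suffices to show that every model operator satisfies
\begin{equation}\label{eq:model}
\|\chi\widetilde T(f_1,\dots,f_N)\|_{X^{p_0}}\ls\prod_j\|f_j\|_{Y_j},
\end{equation}
with a constant controlled by a seminorm of $\sigma$.
\end{lem}

\begin{proof}
Let $\varpi(v)=\langle v\rangle^{-n-\kappa}$ with $0<\kappa<1$, and put $g_j=\langle\cdot-v\rangle^{-2M}f_j$. Summing over the partition $\chi_{v'}$ gives $\|g_j\|_{Y_j}\ls\varpi*[f_j]_{p_j}(v)$. The derivatives of $\widetilde\varphi_j$ are symbols of order zero. So integration by parts in $\Xi$ expresses $\widetilde T(f_1,\dots,f_N)$ as a finite sum of terms $(x-v)^\alpha\widetilde T'(g_1,\dots,g_N)$, with model operators $\widetilde T'$. By \eqref{eq:model} and translation invariance,
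\[
[\widetilde T(f_1,\dots,f_N)]_{p_0}\ls\prod_j\big(\varpi*[f_j]_{p_j}\big).
\]

If $\sigma$ is independent of $x$, then $T^\Phi_\sigma=V_0\widetilde T(V_1\,\cdot,\dots,V_N\,\cdot)$ with $V_j=e^{i(\varphi_j-\widetilde\varphi_j)(D)}$. For $\mathfrak a\in C_c^\infty$, the inverse Fourier transform of $e^{i\varphi_j}\mathfrak a$ is $O(\varpi)$ by \cite[Lemma 2.3]{RRS}. Hence the kernel of $V_j-I$ is $O(\varpi)$ with all its derivatives, and $[V_jf]_p\ls\varpi*[f]_p$ for every $p$. Since $\varpi*\varpi\ls\varpi$, we obtain
\begin{equation}\label{eq:pointwise}
[T^\Phi_\sigma(f_1,\dots,f_N)]_{p_0}\ls\varpi*\prod_j\big(\varpi*[f_j]_{p_j}\big).
\end{equation}
A general amplitude can be expanded on $\supp\chi_v$ in a Fourier series in $x$, whose coefficients decay rapidly in $S^m$, uniformly in $v$. So \eqref{eq:pointwise} holds for all amplitudes.

If the $x$-support is compact, only finitely many $v$ occur and we are done. Under \eqref{eq:global}, put $t_j=\max(p_j,p_0)$ and choose $\kappa$ so that $\varpi\in\ell^{\min(1,p_0)}$. Then $[f_j]_{p_j}\in\ell^{t_j}$ and $1/p_0\le\sum_j1/t_j$. The inequalities of Young and H\"older and \eqref{eq:loc} complete the proof.
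\end{proof}

For $\kk=(k_0,\dots,k_N)$ we write
\[
\mu_j=2^{k_j},\qquad\lambda=\max_{0\le j\le N}\mu_j,\qquad\nu_j=\mu_j/\lambda,\qquad\nu_*=\min_{0\le j\le N}\nu_j.
\]
We have $\langle\Xi\rangle\approx\lambda$ wherever $\prod_{j=0}^N\psi_{k_j}(\xi_j)\ne0$. Following Coifman and Meyer \cite{CoM}, we expand $\lambda^{-m}\sigma$ there in a Fourier series in $\Xi/\lambda$, whose coefficients decay rapidly and uniformly. Each exponential merely translates the $f_j$. All our bounds depend only on Lebesgue norms of the $\Delta_kf_j$, so we suppress the translations and the sum over the coefficients. It remains to estimate
\begin{equation}\label{eq:sum}
\sum_\kk\lambda^mT_\kk,\qquad T_\kk=W_0\Big(\prod_{j=1}^NW_j\Delta_{k_j}f_j\Big),
\end{equation}
where $W_j$ is a block of frequency $\mu_j$ and $T_\kk$ has spectrum in $\supp\psi_{k_0}$.

\section{Boundedness results for $\beta\le(N-1)/2$}\label{sec:large}

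Choose $\beta_j\in[0,b_j]$ with $\beta_0\le n/2$ and $\sum_{j=0}^N\beta_j=\beta$. Put $1/r_0=1/2+\beta_0$, and $1/r_j=1/2-\beta_j$ for $j\ge1$.

\begin{prop}\label{prop:large}
There is $c\ge0$, which is positive if $\beta_0<1$, such that
\[
\|T_\kk\|_{r_0}\ls\lambda^{n(N-1)/2-\beta}\,\nu_*^c\prod_{j=1}^N\|\Delta_{k_j}f_j\|_{r_j}.
\]
\end{prop}

\begin{proof}
Normalise the norms on the right to be one. Choose $\tau_j\ge\beta_j$ with $\tau_1,\dots,\tau_N\le1/2$ and $\sum_{j=0}^N\tau_j=(N-1)/2$. If $\beta<(N-1)/2$, take all the $\tau_j$ positive. The exponents $1/t_0=1/2+\tau_0$ and $1/t_j=1/2-\tau_j$ satisfy H\"older's relation.

Let $F_j=W_j\Delta_{k_j}f_j$ and $G=\prod_jF_j$. Lemma \ref{lem:linear}(a) and Bernstein's inequality give
\[
\|F_j\|_{t_j}\ls\mu_j^{n\tau_j-\beta_j},\qquad\|W_0G\|_{r_0}\ls\mu_0^{n\tau_0-\beta_0}\,\nu_0^{-n(\tau_0-1/2)_+}\|G\|_{t_0}.
\]
In the second estimate we first restricted $G$ smoothly to frequencies $O(\mu_0)$, using \eqref{eq:conv} if $t_0<1$. Therefore
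\[
\|T_\kk\|_{r_0}\ls\lambda^{n(N-1)/2-\beta}\prod_{j=0}^N\nu_j^{\,n\min(\tau_j,1/2)-\beta_j}.
\]
All the exponents in the product are non-negative. Suppose that $\beta_0<1$, and let $\nu_i=\nu_*$. The exponent of $\nu_i$ is positive unless $\tau_i=0$. In that case $\beta=(N-1)/2$, $t_j=r_j$ for all $j$, and $r_i=2$.

To treat this case, assume first that $i\ge1$ and that $\beta_h>0$ for some $h\ge1$. Put $1/s=1/2+1/r_h$, and use a grid of side $\rho=1/\mu_i$. Since $F_i$ has frequency $\mu_i$, we have $\sum_Q\sup_Q|F_i|^2\ls\rho^{-n}$. By Lemma \ref{lem:linear}(b),
\[
\|F_iF_h\|_s\le\rho^{n/r_h}\big\|(\sup\nolimits_Q|F_i|)_Q\big\|_{\ell^2}\big\|(\|F_h\|_{L^2(Q)})_Q\big\|_{\ell^{r_h}}\ls\mu_i^{(n-1)\beta_h}.
\]
Estimating the other factors as before, we gain $\nu_*^{(n-1)\beta_h}$.

If $r_0<1$, then $1/2<\beta_0<1$, and our assumption on $i$ and $h$ holds automatically. If $r_0\ge1$, we pair $T_\kk$ with a function in $L^{r_0'}$. The transpose of $W_0$ is a block, so the index $0$ then plays the same role as the others, and the same argument applies.
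\end{proof}

Put $u_j(k)=2^{-kna_j}\|\Delta_kf_j\|_{r_j}$. By \eqref{eq:JF}, $\|u_j\|_{\ell^{p_j}}\ls\|f_j\|_{Y_j}$, and the proposition gives
\[
2^{k_0na_0}\lambda^m\|T_\kk\|_{r_0}\ls\lambda^{m-m_c}\nu_*^c\prod_ju_j(k_j).
\]
If $m<m_c$, this bounds \eqref{eq:sum} in $B^{na_0}_{r_0,p_0}$. If $m=m_c$ and \eqref{eq:global} holds, then $\beta_0<1$ and $c>0$. We reach the same conclusion by fixing the differences $k_j-k_0$, applying H\"older's inequality in $k_0$, and summing over the differences. Finally, multiplication by $\chi$ maps $B^{na_0}_{r_0,p_0}$ into $X^{p_0}$. This follows from \eqref{eq:JF} if $p_0>2$, and from $p_0\le r_0$ otherwise. We have proved \eqref{eq:model}, and so Theorem \ref{thm:all} holds when $\beta\le(N-1)/2$.

\section{Boundedness results for $\beta>(N-1)/2$}\label{sec:small}

From now on put $a=\beta-(N-1)/2>0$ and $1/p=1/2+a$. The definition of $\beta$ gives
\[
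p_1,\dots,p_N\le p,\qquad a\le(n+1-N)/2,\qquad1/p_0\ge N/2+a.
\]
In view of \eqref{eq:sq}, we estimate $T_\kk$ on a unit cube $Q_0$, which we may centre at the origin.

\subsection{Rescaling and tame kernels}
We dilate space by the factor $\lambda$, and keep the name $W_0$ for the dilated operator. Put $B=\lambda Q_0$ and
\[
\NN_q(u)=\lambda^{(n+1)/2}\Big(\frac1{|B|}\int_B|u|^q\Big)^{1/q},
\]
which increases with $q$. Let $K_j^\circ$ be the inverse Fourier transform of $e^{i\mu_j\varphi_j}\mathfrak a_j$, and put $K_j(x)=\nu_j^{n/2}K_j^\circ(\nu_jx)$. By the sampling theorem,
\[
F_j(x):=\lambda^{-n/2}(W_j\Delta_{k_j}f_j)(x/\lambda)=\sum_{y\in(2\nu_j)^{-1}\Z^n}\alpha_j(y)K_j(x-y)=:K_j\star\alpha_j(x),
\]
where $\alpha_j(y)=2^{-n}\mu_j^{-n/2}\Delta_{k_j}f_j(y/\lambda)$. A change of variables and the Plancherel--P\'olya inequality give, for all $q,t>0$,
\begin{equation}\label{eq:dict}
\|T_\kk\|_{L^q(Q_0)}=\lambda^{\frac{nN-n-1}2}\NN_q\Big(W_0\prod_jF_j\Big),\qquad\|\alpha_j\|_t\ls\mu_j^{n(1/t-1/2)}\|\Delta_{k_j}f_j\|_t.
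\end{equation}

We now regard the $\alpha_j$ as arbitrary sequences. Write $F^*(x)=\sup_{|y-x|\le\sqrt n}|F(y)|$. We call a kernel $K$ \emph{admissible} if $\|(K\star\alpha)^*\|_2\ls\|\alpha\|_2$ for all $\alpha$; in particular $\|K^*\|_2\ls1$. Quantities of size $O(\lambda^{-M})$ are called \emph{negligible}.

\begin{lem}\label{lem:tame}
Let $\mu_j\ge2$ and $\eps>0$. Then $K_j$ is a sum of $O(\lambda^\eps)$ tame admissible kernels $K_j^i$ and a remainder. The remainder and its first derivatives are admissible with a negligible constant.
\end{lem}

\begin{proof}
Write $\mathfrak a_j=e^{-|\xi|}\widehat\psi$ with $\psi\in\Sw$. Approximate $\psi$ in $L^1$, with negligible error, by its Taylor polynomials on cubes of side $\lambda^{-\eps'}$ covering $|x|\le\lambda^{\eps'}$. Divide the unit sphere into semialgebraic cells $\Gamma$ by a grid of the same side, and replace $\varphi_j$ on each cell by a Taylor polynomial $P$, with error $O(\lambda^{-M-1})$. The degrees depend only on $\eps'$ and $M$.

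The inverse Fourier transform of $1_\Gamma(\xi/|\xi|)\,e^{i\mu_j|\xi|P(\xi/|\xi|)-|\xi|}$ is
\[
c_n\int_\Gamma\big(1-ix\cdot\theta-i\mu_jP(\theta)\big)^{-n}\dd\theta.
\]
By (T1) this function is tame, and so is its convolution with each polynomial piece of $\psi$. For small $\eps'$ we have thus written $K^\circ_j$ as a sum of $O(\lambda^\eps)$ tame functions with Fourier transforms $O(e^{-|\xi|})$, and a remainder with Fourier transform $O(\lambda^{-M}e^{-|\xi|/2})$. Admissibility follows from Plancherel's theorem, the periodicity of $\widehat\alpha$, and the Sobolev inequality $\|F^*\|_2\ls\|F\|_{H^n}$.
\end{proof}

\begin{lem}\label{lem:sard}
Let $\mu_0\ge2$ and $\eps>0$, and let $G\in L^2$ be tame. Then $|W_0G|\ls\lambda^{-M}\|G\|_2$ on $B$, outside a set of measure $O(\lambda^{\eps-1}\nu_0^{-1}|B|)$. In particular,
\begin{equation}\label{eq:sard}
\NN_1(W_0G)\ls\lambda^\eps\nu_0^{-1/2}\|G\|_2.
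\end{equation}
\end{lem}

\begin{proof}
Splitting $\mathfrak a_0$ into $n$ pieces, we may assume that the $l$-th coordinate is bounded away from zero on its support. Then $W_0=\psi(D_l/\nu_0)W_0$ for some $\psi\in C_c^\infty(\R\setminus\{0\})$. By Lemma \ref{lem:tame} and (T1), up to a negligible error, $W_0G$ is a sum of $O(\lambda^{\eps/2})$ tame functions bounded by $C\|G\|_2$. Apply Lemma \ref{lem:def} to each of them on every line parallel to $e_l$. On such a line, $W_0G$ is negligible outside $O(\lambda^{\eps/2})$ intervals of length $\lambda^{\eps/2}/\nu_0$. Fubini's theorem and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\subsection{Boundedness below the critical order}
Arrange the entries of a sequence $\alpha$ by decreasing modulus. For $M'=1,2,4,\dots$, let $\alpha^{M'}$ consist of the entries whose ranks lie in $[M',2M')$. It has at most $M'$ non-zero entries, and
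\begin{equation}\label{eq:rank}
\|\alpha^{M'}\|_2\le(M')^{-a}\|\alpha\|_p.
\end{equation}
Put $A=\lambda^{1-N/2}\nu_0^{(n+1-N)/2}$. We claim that for every $\eps>0$,
\begin{equation}\label{eq:claim}
\NN_{p_0}\Big(W_0\prod_jF_j\Big)\ls A\lambda^{\eps-a}\prod_{j=0}^N\nu_j^{-a}\prod_{j=1}^N\|\alpha_j\|_p.
\end{equation}
Lemma \ref{lem:linear}(a) and H\"older's inequality give $\NN_{2/N}(W_0\prod_jF_j)\ls A\prod_j\|\alpha_j\|_2$. This proves \eqref{eq:claim} if some $\mu_j=1$.

Otherwise, consider the contribution of $\alpha_1^{M_1},\dots,\alpha_N^{M_N}$, and put $\Pi=M_1\cdots M_N$. Its $\NN_{2/N}$ norm is $O(A\Pi^{-a}\prod_j\|\alpha_j\|_p)$, which suffices for the sum over $\Pi>\lambda$. If $\Pi\le\lambda$, then by Lemma \ref{lem:tame} the product is a sum of $O(\lambda^{N\eps}\Pi)$ tame functions and a negligible error. By Lemma \ref{lem:sard}, its image under $W_0$ is negligible outside a fraction $O(\lambda^{(N+1)\eps-1}\nu_0^{-1}\Pi)$ of $B$. As $1/p_0\ge N/2+a$, H\"older's inequality gains the $a$-th power of this fraction. There are $O(\log^N\lambda)$ such terms, and \eqref{eq:claim} follows after renaming $\eps$.

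Since $\|\alpha_j\|_p\le\|\alpha_j\|_{p_j}$, \eqref{eq:dict} and \eqref{eq:claim} yield
\begin{equation}\label{eq:subcrit}
\lambda^{m_c}\|T_\kk\|_{L^{p_0}(Q_0)}\ls\lambda^\eps\nu_0^{(n+1-N)/2-a}\prod_{j=1}^N\nu_j^{(n-1)a}\|f_j\|_{X^{p_j}}.
\end{equation}
With \eqref{eq:sq}, this proves \eqref{eq:model} for $m<m_c$. Parts (i) and (ii) of Theorem \ref{thm:all} are now established.

\section{The remaining endpoint case}\label{sec:end}

If \eqref{eq:global} holds and $\beta>(N-1)/2$, then $N=2$ and $p_0<1$. So in Theorem \ref{thm:all}(iii) we may assume that
\[
N=2,\qquad0<a=a_*<1/4,\qquad1/p_0\ge1+2a.
\]
We keep the notation of Section \ref{sec:small}, and put $1/q=1+2a$ and $1/q_1=1+a$. Let $s=2$ if $n\ge3$. If $n=2$, fix $s\in(p,2]$ with $1/s>3a$. In both cases $b:=1/s-a$ satisfies
\begin{equation}\label{eq:b}
a<b<1/2,\qquad(n-1)b>2a.
\end{equation}

\begin{prop}\label{prop:end}
There are $c,\eps>0$ such that, whenever $\nu_*\ge\lambda^{-\eps}$, one has $W_0(F_1F_2)=H'+H''$ on $B$ with
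\begin{align*}
\NN_{q_1}(H')&\ls\lambda^{-a}\nu_0^c(\nu_1\nu_2)^{-a}\big(\|\alpha_1\|_s\|\alpha_2\|_p+\|\alpha_1\|_p\|\alpha_2\|_s\big),\\
\NN_q(H'')&\ls\lambda^{-a-c}\|\alpha_1\|_p\|\alpha_2\|_p.
\end{align*}
\end{prop}

Let us first see that this completes the proof of Theorem \ref{thm:all}. By \eqref{eq:sq}, we must bound $\sum_\kk\lambda^{m_c}|T_\kk|$ in $L^{p_0}(Q_0)$. The terms with $\nu_*<\lambda^{-\eps}$ decay like a power of $\lambda$, by \eqref{eq:subcrit} with a smaller $\eps$. So do the terms $H''$. By \eqref{eq:dict}, the term $H'$ contributes at most
\[
C\nu_*^{c'}\big(u_1(k_1)v_2(k_2)+v_1(k_1)u_2(k_2)\big)
\]
in $L^{q_1}(Q_0)$, where $c'>0$, $u_j(k)=2^{kn(1/s-1/p_j)}\|\Delta_kf_j\|_s$ and $v_j(k)=\|\Delta_kf_j\|_{p_j}$. The embeddings of Section \ref{sec:prelim} give $\|u_j\|_{\ell^p}+\|v_j\|_{\ell^2}\ls\|f_j\|_{X^{p_j}}$. Since $1/q_1=1/p+1/2$, these contributions are summable in $\ell^{q_1}$. This suffices, because $p_0\le q_1\le1$.

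In the rest of the section $\lambda$ is large and $\nu_*\ge\lambda^{-\eps}$. The number $\delta>0$ is small, and $\eps$ is chosen last. A constant $C$ in an exponent depends only on $n$.

\subsection{Kernels and curves}
Let $B^*$ be a large fixed dyadic multiple of $B$. Then $K_0,K_1,K_2$ are $O(\lambda^{-M}|x|^{-M})$ outside $\frac12B^*$. We restate Lemma \ref{lem:linear}(c) in the dilated variables. If $G$ is supported in cubes whose sides are at least one and add up to $\rho\lambda$, then
\begin{equation}\label{eq:content}
\NN_q(W_0G)\ls\rho^{2a}\|G\|_1.
\end{equation}
Here the loss $\nu_0^{-2a}$ from enlarging the cubes is absorbed by the factor $\nu_0^{(n-1)/2}$. We also have $\NN_1(W_0G)\ls\|G\|_1$ and $\NN_2(W_0G)\ls\lambda^{1/2}\|G\|_2$ for all $G$.

By a \emph{curve} we mean a semialgebraic map $\gamma$, defined on an edge interval of $B^*$, such that $\gamma(t)\cdot e=t$ for a coordinate vector $e$, $|\gamma'|\le\sqrt n$, and $\gamma'$ has Lipschitz constant $O(\lambda^{2\delta-1})$. Put $d=\lambda^{(4n+3)\delta}$. A \emph{tube} is the set of points $x=\gamma(t)+z$ with $z\perp e$ and $|z|\le Cd$. In these coordinates $\mathrm dx=\mathrm dt\dd z$.

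\begin{lem}\label{lem:structure}
Let $K$ be tame with $\|K^*\|_2\ls1$. Divide $B^*$ into $O(\lambda^{2n\delta})$ cubes $J$ of side $\approx\lambda^{1-2\delta}$. There is a union $Z(K)$ of $O(1)$ cubes of side $O(\lambda^{1-\delta})$ such that, on every $J\not\subset Z(K)$,
\[
|K|\le\lambda^{(\delta-1)/2}\ \text{everywhere},\qquad|K|\le\lambda^{-1/2-(2n+1)\delta}\ \text{outside $O(1)$ tubes}.
\]
\end{lem}

\begin{proof}
The set $\Omega=\{x\in B^*:|K(x)|>\lambda^{-1/2-(2n+1)\delta}\}$ meets $O(d\lambda^{1-\delta})$ unit lattice cubes. Fix a coordinate $x_l$. By (T2), each slice $\Omega\cap\{x_l=t\}$ has at most $C_0$ components. Call $t$ bad if this slice cannot be covered by $C_0$ balls of radius $d$ centred in $B^*\cap\{x_l=t\}$, or if $|K|>\lambda^{(\delta-1)/2}$ somewhere on $\{x_l=t\}$.

In the first case some component has diameter at least $d$, and so meets $\gtrsim d$ unit cubes. Using $\|K^*\|_2\ls1$ in the second case, we see that the bad set meets $O(\lambda^{1-\delta})$ unit intervals. Being definable, it is covered by $O(1)$ intervals of length $\lambda^{1-\delta}$.

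For the other $t$, choose the centres $\gamma(t)$ of the balls definably. Add to the bad set the points which Lemma \ref{lem:def} gives for $\gamma/\lambda$, and let $Z_l$ be the $\lambda^{1-\delta}$-neighbourhood of the result. Outside $Z_l$ we have $|\gamma^{(k)}|\ls\lambda^{1-k(1-\delta)}$ for $k\le1/\delta+2$. The cubes $J$ whose $l$-th projection meets $Z_l$ for every $l$ lie in a set $Z(K)$ of the required form.

For any other $J$, some projection misses $Z_l$. On this projection each $\gamma$ is within $O(1)$ of its Taylor polynomial of degree $\lceil1/\delta\rceil$, which has curvature $O(\lambda^{2\delta-1})$. Split the polynomial into $O(1)$ arcs on each of which one coordinate of the tangent dominates. Parametrise each arc by that coordinate and extend it linearly. The tubes around these curves cover $\Omega\cap J$.
\end{proof}

For a function $u(t)$, let $u\,\mathrm d\gamma$ be the image of the measure $u\dd t$ under a curve $\gamma$. For dyadic $L$, let $\mathbb E_L$ denote averaging over the dyadic intervals of length $L$. Put $D_1=I-\mathbb E_1$, and $D_L=\mathbb E_{L/2}-\mathbb E_L$ for $L\ge2$. Then $\|D_Lu\|_1\ls L\Var u$. We claim that, for $1\le L\le\lambda^{1/2-\delta}$ and $u$ in the range of $D_L$ or $\mathbb E_L$,
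\begin{equation}\label{eq:arc}
\NN_1\big(W_0(u\,\mathrm d\gamma)\big)\ls\omega(L)\|u\|_1,\qquad\omega(L):=\nu_0^{(n-1)/2}\,\frac{\log(2+\nu_0L)}{1+\nu_0L}.
\end{equation}
For $L=1$ this is Lemma \ref{lem:linear}(a). Otherwise it suffices to take $u=1_I$ with $|I|\approx L$. We may replace the measure by $g=\int_I\psi(\cdot-\gamma(t))\dd t$, where $\psi\in\Sw$ and $\widehat\psi=1$ for $|\xi|\le4$. Let $\tau$ be a value of $\gamma'$ on $I$. The fundamental theorem of calculus gives $\|\tau\cdot\nabla g\|_1\ls1+L^2\lambda^{2\delta-1}\ls1$. Now Lemma \ref{lem:linear}(e), with $\vartheta=\min(1,1/(\nu_0L))$, proves \eqref{eq:arc}.

Summing up to $L\approx\lambda^{1/2-\delta}$ and using $\|u\|_1\ls\lambda^{1/2}\|u\|_2$, we obtain for every $u$
\begin{equation}\label{eq:BV}
\NN_1\big(W_0(u\,\mathrm d\gamma)\big)\ls\lambda^{2\delta}\big(\Var u+\|u\|_2\big).
\end{equation}

\subsection{The case of two supports of intermediate size}

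\begin{lem}\label{lem:two}
For each $\eta\in(0,1)$ there is $c_1\in(0,\eta/2)$ with the following property. If $\alpha_j$ has at most $M_j\le\lambda^{1-\eta/2}$ non-zero entries for $j=1,2$, and $M_1M_2\le\lambda^{1+c_1}$, then
\[
\NN_q\big(W_0(F_1F_2)\big)\ls\lambda^{-c_1}\|\alpha_1\|_2\|\alpha_2\|_2.
\]
\end{lem}

\begin{proof}
Normalise $\|\alpha_j\|_2=1$, so that $\|\alpha_j\|_1\le M_j^{1/2}$, and put $c_1=a\delta/4$. We use piecewise polynomial cut-offs $0\le\phi\le1$ with $\|\widehat\phi\|_1\ls1$. Multiplication by $\phi$ preserves tameness. It also preserves admissibility, because modulation does. By Lemma \ref{lem:tame}, at the cost of a factor $\lambda^{2\eps}$, we may therefore assume that $K_1$ and $K_2$ are tame, admissible and supported in $B^*$.

Write $K_j=K_j'+K_j''$ with $K_j'=\phi_jK_j$, where $\phi_j=1$ on $Z(K_j)$ and $\phi_j$ is supported in $O(1)$ cubes of side $O(\lambda^{1-\delta})$. With the corresponding decomposition of $F_j$,
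\[
F_1F_2=F_1'F_2'+F_1''F_2+F_1'F_2''.
\]

For $F_1'F_2'$, split both sequences by a grid of side $\lambda^{1-\delta}$. Each piece interacts with $O(1)$ pieces of the other sequence. Consider two pieces with $m_1$ and $m_2$ entries. By \eqref{eq:content}, and by Lemma \ref{lem:sard} with H\"older's inequality, their contribution is at most the product of their $\ell^2$ norms times
\[
C\lambda^{C\eps}\min(\lambda^{-\delta},m_1m_2/\lambda)^{2a}\ls\lambda^{C\eps-a\delta}(m_1m_2/\lambda)^a.
\]
Since $1/q=1/2+1/2+a+a$, H\"older's inequality bounds the $\ell^q$ sum of these contributions by $C\lambda^{C\eps-a\delta}(M_1M_2/\lambda)^a\ls\lambda^{-2c_1}$.

The other two products are treated alike, with the indices interchanged in the last one. So consider $F_1''\cdot(K\star\alpha_2)$, where $K$ is tame and admissible. By Lemma \ref{lem:structure}, $K_1''$ is a sum of $O(\lambda^{2n\delta})$ tame functions $P$ of two kinds. Those of the first kind are bounded by $\lambda^{-1/2-(2n+1)\delta}$. Applying \eqref{eq:sard} to each pair of entries, we see that their total contribution is $O(\lambda^{C\eps-\delta+c_1/2})$.

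A function $P$ of the second kind is supported in a tube and bounded by $\lambda^{(\delta-1)/2}$. For $h\in(0,1)$ write $K=K^\sharp+K^\flat$, where $K^\sharp=K1_{\{|K|>h\}}$. The function $K^\sharp$ is bounded and supported in $O(h^{-2})$ unit cubes. Thus $(P\star\alpha_1)(K^\sharp\star\alpha_2)$ has $L^1$ norm $O(\lambda^\delta h^{-2})$, and is supported in $O(h^{-2}M_2)$ unit cubes. By \eqref{eq:content} it contributes $O(\lambda^{\delta-a\eta}h^{-3})$.

Next, $\|K^\flat\star\alpha_2\|_2\ls h^{-2}$. By Lemma \ref{lem:def}, the variation of $P(\cdot-y)(K^\flat\star\alpha_2)$ along any curve of the translated tube is $O(\lambda^{(\delta-1)/2}hM_2^{1/2})$. We apply \eqref{eq:BV}, integrate in $z$ and sum in $y$. This bounds the contribution of $K^\flat$ by
\[
C\lambda^{C\delta}(M_1/\lambda)^{1/2}\big(hM_2^{1/2}+h^{-2}\big).
\]
Altogether, the functions of the second kind contribute $O\big(\lambda^{C\delta}(h+h^{-3}\lambda^{-a\eta})\big)$. Take $h=\lambda^{-(C+1)\delta}$, and then $\delta$ so small that this is $O(\lambda^{-\delta})$. The lemma follows for sufficiently small $\eps$.
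\end{proof}

\subsection{The case of one small support}

\begin{lem}\label{lem:one}
There is $\eta\in(0,1/4)$ such that, if $\alpha_1$ has at most $2\lambda^\eta$ non-zero entries, then $W_0(F_1F_2)=H'+H''$ on $B$ with
\[
\NN_{q_1}(H')\ls\lambda^{-a}\nu_0^{(n-1)b-2a}\nu_1^{-a}\|\alpha_1\|_s\|\alpha_2\|_p,\qquad\NN_q(H'')\ls\lambda^{-\eta}\|\alpha_1\|_2\|\alpha_2\|_2.
\]
\end{lem}

\begin{proof}
Fix $\delta$ small in terms of $n$, and put $\eta=a\delta$. Let $r\approx\lambda^{1/4}$ be dyadic, and normalise $\|\alpha_j\|_2=1$.

\emph{Step 1: discarding sets.} The function $W_0(F_1F_21_E)$ may be put into $H''$ in each of the following cases:
\begin{itemize}
\item $E\cap B^*=\emptyset$, by the decay of $K_0$;
\item $|F_1|\ls\lambda^{-1/2-\delta}$ on $E$, by the $\NN_2$ bound;
\item $E$ is covered by cubes of side at least one whose sides add up to $O(\lambda^{1-\delta/2})$, by \eqref{eq:content};
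\item $|E|\ls\lambda^{1-\delta}$.
\end{itemize}
In the last case, $E$ has density at least $\lambda^{-\delta/2}$ in only $O(\lambda^{1-\delta/2})$ unit cubes. On the other cubes, the $L^1$ norm of $F_1F_21_E$ is at most $\lambda^{-\delta/2}\|F_1^*F_2^*\|_1$.

Up to a negligible error, $F_1$ is a combination, with coefficients of modulus at most one, of $O(\lambda^{\delta/2})$ tame functions $K_1^i(\cdot-y)$. Apply Lemma \ref{lem:structure} to each of them. It shows that we may discard everything outside a list of $O(\lambda^{C\delta})$ tubes. By Lemma \ref{lem:def}, the variation of $F_1$ along any curve is $O(\lambda^{\delta/2})$.

A \emph{fibre} of a tube is a set $\gamma(I)+z$, where $I$ is a dyadic interval of length $r$. We retain a fibre if it misses all the earlier tubes in the list and $F_1$ oscillates on it by at most $\lambda^{-1/2-\delta}$. The retained fibres are disjoint. For a fixed tube and a fixed $z$, only $O(\lambda^{1/2+C\delta})$ fibres have larger oscillation or cross the boundary of an earlier tube. So the retained fibres cover the tubes up to a set of measure $O(\lambda^{3/4+C\delta})$, which we discard. If $n=2$, we discard some further fibres, specified in Step 4.

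Let $g$ be the function which on each retained fibre equals the mean of $F_1$, and which vanishes elsewhere. By the $\NN_2$ bound we may replace $F_1$ by $g$ on these fibres. Letting $D_L$ and $\mathbb E_r$ act along the fibres, we have
\[
gF_2=g\,\mathbb E_rF_2+\sum_{L\le r}g\,D_LF_2.
\]
By \eqref{eq:arc}, the first term contributes $O(\omega(r))=O(\lambda^{-1/5})$, and we put it into $H''$.

Let $Q$ run through a grid of side $r$, and let $\Omega_Q$ be the union of the retained fibres which start in $Q$. Define
\[
A_Q=\sup_{\Omega_Q}|g|+r^{-1/s}\|g\|_{L^s(\Omega_Q)},\qquad w=\sum_{A_Q\ne0}|g/A_Q|^s1_{\Omega_Q}.
\]
The weight $w$ is constant on fibres, $0\le w\le1$, and $\int_{\Omega_Q}w\le r$. In Steps 3 and 4 we shall prove that
\begin{align}
\|w^{2a}D_LF_2\|_p&\ls L^{2a}\|\alpha_2\|_p,\label{eq:V}\\
\Big(\sum_QrA_Q^2\Big)^{1/2}&\ls\nu_1^{-a}\|\alpha_1\|_s.\label{eq:S}
\end{align}

\emph{Step 2: the main term.} For $G$ supported in $\Omega_Q$, estimate \eqref{eq:arc} and Lemma \ref{lem:linear}(c) bound $\NN_1(W_0D_LG)$ both by $C\omega(L)\|G\|_1$ and by $Cr^{1/2}\|G\|_2$. By interpolation,
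\[
\NN_1(W_0D_LG)\ls\omega(L)^{2b}r^{1/2-b}\|G\|_t,\qquad1/t=1/2+b.
\]
We apply this to $G=1_{\Omega_Q}gD_LF_2$, which satisfies $D_LG=G$. On $\Omega_Q$ we have $|g|=A_Qw^{1/s-2a}w^{2a}$, and $1/t=(1/s-2a)+1/p$. Hence $\|G\|_t\le A_Qr^{1/s-2a}\|w^{2a}D_LF_2\|_{L^p(\Omega_Q)}$.

By Lemma \ref{lem:linear}(d), outside a fraction $O(r/\lambda)$ of $B$ the $L^1$ norm of $W_0G$ is $O(\lambda^{-M}\|G\|_1)$. We put that part into $H''$, and call the rest $H_{Q,L}$. H\"older's inequality gains the factor $(r/\lambda)^a$, so
\[
\NN_{q_1}(H_{Q,L})\ls\lambda^{-a}\omega(L)^{2b}\,r^{1/2}A_Q\,\|w^{2a}D_LF_2\|_{L^p(\Omega_Q)}.
\]
Let $H'=\sum_{Q,L}H_{Q,L}$. We sum in $Q$ using $1/q_1=1/2+1/p$, \eqref{eq:V} and \eqref{eq:S}. By \eqref{eq:b}, the $\ell^{q_1}$ norm of $\omega(L)^{2b}L^{2a}$ over dyadic $L$ is $O(\nu_0^{(n-1)b-2a})$. This gives the stated bound for $H'$.

\emph{Step 3: proof of \eqref{eq:V}.} The map $\alpha_2\mapsto D_LF_2$ is bounded from $\ell^2$ to $L^2$. By interpolation with change of measure, it suffices to bound it from $\ell^1$ to $L^1(w)$ by $CL$. Writing $\partial_t$ for the derivative along the fibres, we must therefore show that, for every $y$,
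\begin{equation}\label{eq:flux}
\int w\,|\partial_tK_2(x-y)|\dd x\ls1.
\end{equation}
Let $S=\bigcup_i\{|K_2^i(\cdot-y)|>h\}$. By (T2), along any curve the integral of $|\partial_tK_2^i|$ over $\{|K_2^i|\le h\}$ is $O(h)$. So the complement of $S$ contributes $O(\lambda^{C\delta}h)$ to \eqref{eq:flux}, apart from a negligible error. We choose $h=\lambda^{-C\delta}$ to make this $O(1)$. The set $S$ is then covered by $R\ls\lambda^\eps h^{-2}$ unit cubes.

On $S$ we use polar coordinates in the frequency variable, which give
\[
K_2(x-y)=\int_{|\theta|=1}k_\theta(\ell_\theta(x))\dd\theta,\qquad\ell_\theta(x)=(x-y)\cdot\theta+\lambda\varphi_2(\theta),
\]
with $|k_\theta'(u)|\ls\nu_2\langle\nu_2u\rangle^{-M}$. On each fibre $\ell_\theta$ has $O(1)$ intervals of monotonicity, so $k_\theta\circ\ell_\theta$ has variation $O(1)$. Therefore
\[
\int_{\Omega_Q}w\,|\partial_t(k_\theta\circ\ell_\theta)|\ls r^{-1}\int_{\Omega_Q}w\le1.
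\]
Up to a negligible error, $S$ thus contributes at most $C\int I(\theta)\dd\theta$, where $I(\theta)$ is the number of sets $\Omega_Q$ which meet $S\cap\{|\ell_\theta|\le r^{1/2}\}$.

We always have $I(\theta)\ls R$. Moreover $I(\theta)\ls1$, unless the slab $\{|\ell_\theta|\le r^{1/2}\}$ meets two of the $R$ cubes at distance at least $r$ from each other. Each such pair confines $\theta$ to a set of measure $O(r^{-1/2})$. Hence $\int I(\theta)\dd\theta\ls1+R^3r^{-1/2}\ls1$ for small $\delta$, which proves \eqref{eq:flux}.

\emph{Step 4: proof of \eqref{eq:S}.} The quantity $r\sup_{\Omega_Q}|g|^2$ is controlled by the integral of $(F_1^*)^2$ over a fixed multiple of $Q$. This handles the first term of $A_Q$. The second is immediate when $s=2$, so let $n=2$. By interpolation with the case $s=2$, with the fibres kept fixed, it suffices to prove that
\begin{equation}\label{eq:plane}
\sum_Q\|K_1(\cdot-y)\|_{L^1(\Omega_Q)}^2\ls r/\nu_1\qquad(y\in\supp\alpha_1).
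\end{equation}

Split $K_1=\sum_\Gamma K_\Gamma$ by a smooth partition of the circle of directions into arcs $\Gamma$ of length $|\Gamma|\approx\lambda^{-2\delta}$. Let $\rho_\Gamma$ be the value of $|\nabla^2\varphi_1|$ at the centre of $\Gamma$, and put $\Sigma_\Gamma=-\lambda\nabla\varphi_1(2\Gamma)$. If $\rho_\Gamma\le\lambda^{-\delta}$, integration by parts shows that $K_\Gamma$ is negligible outside a disc of radius $O(\lambda^{1-3\delta})$.

For the other arcs, $|\nabla^2\varphi_1|\approx\rho_\Gamma$ on $2\Gamma$. So $\Sigma_\Gamma$ is a smooth arc with radius of curvature $\approx\lambda\rho_\Gamma$ and with normals in $2\Gamma$. Subdivide $\Gamma$ into sectors of width $(\mu_1\rho_\Gamma)^{-1/2}$. As $\rho_\Gamma\ge\mu_1^{-1/3}$, the phase can be linearised on each sector, just as in \eqref{eq:SSS}. Each piece of $K_\Gamma$ has $L^1$ norm $O(1/\nu_1)$, and is adapted to a rectangle tangent to $\Sigma_\Gamma$, of width $1/\nu_1$ and length $(\mu_1\rho_\Gamma)^{1/2}/\nu_1$. The spacing of the centres is comparable to this length.

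Hence the $L^1$ norm of $K_\Gamma$ on a square of side $O(r)$ is $O(r(\mu_1\rho_\Gamma)^{-1/2})$, and $K_\Gamma$ is negligible at distance more than $r$ from $\Sigma_\Gamma$. Only $O(\lambda\rho_\Gamma|\Gamma|/r)$ squares matter, and so
\[
\sum_Q\|K_\Gamma(\cdot-y)\|_{L^1(\Omega_Q)}^2\ls r|\Gamma|/\nu_1.
\]

If two of these arcs satisfy $\dist(\Gamma',\pm\Gamma)\ge10|\Gamma|$ for both signs, then the tangents of $\Sigma_\Gamma$ and $\Sigma_{\Gamma'}$ make angles $\gtrsim\lambda^{-2\delta}$. The points within $Cr$ of both therefore lie in a disc of radius $O(r\lambda^{2\delta})$. Translate the discs of both kinds by every $y\in\supp\alpha_1$. Their radii add up to $O(\lambda^\eta(\lambda^{1-\delta}+r\lambda^{6\delta}))=O(\lambda^{1-\delta/2})$. The further fibres discarded in Step 1 are those which meet these discs. Then only $O(1)$ of the $K_\Gamma(\cdot-y)$ are non-negligible on each $\Omega_Q$, and summing in $\Gamma$ proves \eqref{eq:plane}.
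\end{proof}

\subsection{Proof of Proposition \ref{prop:end}}
Take $\eta$ from Lemma \ref{lem:one}, then $c_1$ from Lemma \ref{lem:two}, and finally $\eps$ sufficiently small. Normalise $\|\alpha_j\|_p=1$, and decompose $\alpha_j=\sum_{M_j}\alpha_j^{M_j}$ as in \eqref{eq:rank}.

The terms with $M_1<\lambda^\eta$ and $M_2\ge\lambda^{1-2\eta}$ combine into a single pair of sequences. The first has at most $2\lambda^\eta$ entries, and the second has $\ell^2$ norm $O(\lambda^{-a(1-2\eta)})$. Lemma \ref{lem:one} gives a term $H'$ of the required size and an error $O(\lambda^{-a-\eta(1-2a)})$. The same holds with the indices interchanged.

All the other terms go into $H''$. By \eqref{eq:rank}, they satisfy the following bounds in $\NN_q$.
\begin{itemize}
\item If $M_1M_2>\lambda^{1+c_1}$, the $L^1$ estimate gives $O((M_1M_2)^{-a})$.
\item If $M_1M_2<\lambda^{1-c_1}$, Lemmas \ref{lem:tame} and \ref{lem:sard} and H\"older's inequality give
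\[
O\big(\lambda^{C\eps}(M_1M_2/\lambda)^{2a}(M_1M_2)^{-a}\big)=O(\lambda^{C\eps-a-ac_1}).
\]
\item In the remaining terms $M_1,M_2\ge\lambda^\eta$, and hence $M_1,M_2\le\lambda^{1-\eta/2}$. Lemma \ref{lem:two} gives $O(\lambda^{-c_1-a(1-c_1)})$.
\end{itemize}
Summation over the dyadic numbers $M_1,M_2$ costs only a power of $\log\lambda$. Thus $\NN_q(H'')\ls\lambda^{-a-c}$ for some $c>0$. This proves Proposition \ref{prop:end}, and with it Theorems \ref{thm:main} and \ref{thm:all}. \qed

\begin{thebibliography}{99}

\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

\bibitem{BRRS} A. Bergfeldt, S. Rodr\'iguez-L\'opez, D. Rule and W. Staubach, \emph{Multilinear oscillatory integrals and estimates for coupled systems of dispersive PDEs}, Trans. Amer. Math. Soc. \textbf{376} (2023), 7555--7601.

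\bibitem{CM1} R. Cluckers and D. J. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. \textbf{156} (2011), 311--348.

\bibitem{CM2} R. Cluckers and D. J. Miller, \emph{Loci of integrability, zero loci, and stability under integration for constructible functions on Euclidean space with Lebesgue measure}, Int. Math. Res. Not. (2012), 3182--3191.

\bibitem{CM3} R. Cluckers and D. J. Miller, \emph{Lebesgue classes and preparation of real constructible functions}, J. Funct. Anal. \textbf{264} (2013), 1599--1642.

\bibitem{CoM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{D} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

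\bibitem{KMST} T. Kato, A. Miyachi, N. Shida and N. Tomita, \emph{On some bilinear Fourier multipliers with oscillating factors, I}, arXiv:2412.14742.

\bibitem{KMT1} T. Kato, A. Miyachi and N. Tomita, \emph{Estimates for some bilinear wave operators}, arXiv:2305.17870.

\bibitem{KMT2} T. Kato, A. Miyachi and N. Tomita, \emph{Estimates for a certain bilinear Fourier integral operator}, arXiv:2306.14665.

\bibitem{RRS14} S. Rodr\'iguez-L\'opez, D. Rule and W. Staubach, \emph{A Seeger--Sogge--Stein theorem for bilinear Fourier integral operators}, Adv. Math. \textbf{264} (2014), 1--54.

\bibitem{RRS} S. Rodr\'iguez-L\'opez, D. Rule and W. Staubach, \emph{Global boundedness of a class of multilinear Fourier integral operators}, Forum Math. Sigma \textbf{9} (2021), e14. Numbering as in arXiv:1910.05824.

\bibitem{RS} T. Runst and W. Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, 1996.

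\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. \textbf{134} (1991), 231--251.

\bibitem{S} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.

\bibitem{T1} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem{T2} H. Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.

\bibitem{Y} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\end{thebibliography}

\end{document}
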